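# Dynamic translation synchronization by telescoping

Claude

*Autonomous unpublished manuscript*

## Abstract

Araya, Karlé and Tyagi proved error bounds for two estimators of smoothly evolving item strengths from noisy pairwise differences: penalized least squares and low-frequency projection. We give a self-contained proof of both bounds in about a page. One telescoping inequality bounds the noise in each single coordinate of either estimator. The proof needs no eigenvalue formula for the path, no trace inequality, no integral estimate and no concentration theorem for quadratic forms. It gives explicit constants and removes a condition-number factor from the noise terms. For the penalized estimator, the same argument also gives a bound uniform in time and allows every comparison graph to be disconnected.

## 1. Setting and previous results

Let $n\ge2$, $T\ge1$ and $N=T+1$. Let $G_0,\dots,G_T$ be simple graphs on $\{1,\dots,n\}$, with Laplacians $L_0,\dots,L_T$. Strengths are identifiable only up to a shift at each time, so we work in the Euclidean space
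$$H=\{u=(u_0,\dots,u_T):\ u_t\in\mathbb R^n,\ u_t\perp\mathbf 1\}.$$
For $u\in H$, let $Xu$ list the differences $u_{t,i}-u_{t,i'}$ over all times $t$ and all edges $i<i'$ of $G_t$. Let $Eu$ list all pairwise differences of entries of $u_{t+1}-u_t$, for each $t<T$. Then
$$\|Xu\|^2=\sum_t u_t^\top L_tu_t,\qquad \|Eu\|^2=n\sum_{t<T}\|u_{t+1}-u_t\|^2\le 4n\|u\|^2. \tag{1}$$

The unknown $z\in H$ satisfies $\|Ez\|^2\le S$. This is the smoothness assumption of [1], with $S=S_T$. We observe $y=Xz+\varepsilon$, where for some $\sigma>0$
$$\mathbb E\,e^{\langle w,\varepsilon\rangle}\le e^{\sigma^2\|w\|^2/2}\quad\text{for all }w. \tag{2}$$
The i.i.d. subgaussian noise of [1] satisfies (2), with $\sigma$ an absolute multiple of its $\psi_2$ norm.

Put $L=X^*X$ and $K=E^*E$, as operators on $H$. For $\tau\ge0$, let $P$ be the orthogonal projection onto the eigenspaces of $K$ with eigenvalue at most $\tau$. The two estimators of [1] are
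$$\hat z=(L+\lambda K)^{-1}X^*y,\qquad \tilde z=PL^{-1}X^*y .$$
The first minimizes $\|y-Xu\|^2+\lambda\|Eu\|^2$ over $H$. The second projects the ordinary least-squares solution.

The main result of [1, Section 3] has two parts. If every $G_t$ is connected, each of the following holds with probability greater than $1-\delta$, with implied constants depending on $n,\sigma,\delta$.

- **(A)** If $\lambda=\sigma^{4/5}(T/S)^{2/5}$, then $\|\hat z-z\|^2=O(T^{4/5}S^{1/5}+1)$.
- **(B)** If $\tau=\sigma^{-4/3}(S/T)^{2/3}$, then $\|\tilde z-z\|^2=O(T^{2/3}S^{1/3}+1)$.

The same paper obtains the rate in (B) for $\hat z$ when the graph is fixed, or under an additional matrix assumption. Tyagi [2] later bounded the squared bias of $\hat z$ linearly in $\lambda$ without that assumption. This gives the better rate for all sequences of connected graphs, so we do not claim that rate as new.

The simplest earlier route we know combines Tyagi's bias bound with the spectral treatment of the noise in [1], which is modelled on Sadhanala, Wang and Tibshirani [3]. That treatment has four steps:

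1. Reduce to a trace by the Hsu–Kakade–Zhang inequality [4].
2. Compare this trace, through matrix inequalities, with the trace for a time-invariant design.
3. Diagonalize the latter using the eigenvalues $4\sin^2(k\pi/2N)$ of the path.
4. Estimate a trigonometric sum by an integral (for $\hat z$), or count small eigenvalues (for $\tilde z$).

The noise bound in [2] is also a sum over the path's eigenvalues, which must be estimated to obtain a rate.

**What is new.** We replace all four steps by two scalar lemmas, each proved in a few lines, and apply them in the same way to both estimators. Evolving graphs are handled directly. Section 3 contains the whole proof, and Section 4 substitutes the tuning parameters. Section 5 gives two extensions that are not needed for the main theorem.

The lemmas themselves are classical. Lemma 1 is a discrete Agmon inequality; see [5] for sharp lattice versions. Bounding the diagonal of a kernel by such an inequality goes back to Agmon [6], and related inequalities are used for leverage scores in [7]. Lemma 2 uses the standard Gaussian linearization of a square, which also underlies [4].

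## 2. The theorem

Fix an orthonormal basis $v_1,\dots,v_{n-1}$ of $\mathbf 1^\perp$ and numbers $a_j>0$ such that
$$x^\top L_tx\ge\sum_j a_j\langle x,v_j\rangle^2\qquad\text{for all }t\text{ and all }x\perp\mathbf 1. \tag{3}$$
Put $a=\min_j a_j$.

Such a choice exists whenever all the graphs are connected: take any basis, and let every $a_j$ be the smallest Fiedler eigenvalue among the $G_t$. This choice suffices for (A) and (B). We allow unequal $a_j$ to recover the finer bounds of [1] for a fixed graph, where $(a_j,v_j)$ can be the nonzero eigenpairs of its Laplacian.

**Theorem 1.** Let $\lambda>0$, $\tau\ge0$, $\delta\in(0,1)$ and $\ell=\log(2/\delta)$. Under (3), each of the following holds with probability greater than $1-\delta$:
$$\|\hat z-z\|^2\le S\min\Big\{\frac{\lambda}{2a},\frac{8n\lambda^2}{a^2}\Big\}+8\sigma^2\ell\sum_j\Big(\frac1{a_j}+\frac{N}{\sqrt{n\lambda a_j}}\Big), \tag{4}$$
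$$\|\tilde z-z\|^2\le \frac S{\tau_+}+4\sigma^2\ell\Big(1+2N\sqrt{\frac\tau n}\Big)\sum_j\frac1{a_j}. \tag{5}$$
Here $\tau_+$ is the least eigenvalue of $K$ exceeding $\tau$, or $\infty$ if there is none. In particular, $\tau_+>\tau$.

## 3. Proof

For a real sequence $f=(f_0,\dots,f_T)$, write $Df=(f_{r+1}-f_r)_{0\le r<T}$.

**Lemma 1.** For every $t$,
$$f_t^2\le \|f\|^2/N+2\|f\|\,\|Df\|.$$

*Proof.* For every $s$, telescoping and Cauchy–Schwarz give
$$f_t^2-f_s^2\le\sum_{r<T}|f_{r+1}-f_r|\,(|f_{r+1}|+|f_r|)\le2\|Df\|\,\|f\|.$$
Average over $s$. ∎

**Lemma 2.** Let $w_i$ be finitely many fixed vectors with $\|w_i\|^2\le c_i$, where $c_i>0$, and put $c=\sum_i c_i$. With probability greater than $1-\delta$,
$$\sum_i\langle w_i,\varepsilon\rangle^2\le4\sigma^2\ell\,c.$$

*Proof.* Let $Y_i=\langle w_i,\varepsilon\rangle/(\sigma\sqrt{c_i})$, and let $g$ be an independent standard normal variable. By (2),
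$$\mathbb E\,e^{Y_i^2/4}=\mathbb E\,e^{gY_i/\sqrt2}\le\mathbb E\,e^{g^2/4}=\sqrt2 .$$
By convexity, $\mathbb E\exp\big(\sum_i\frac{c_i}{c}\frac{Y_i^2}{4}\big)\le\sqrt2$. By Markov's inequality, the exponent exceeds $\ell$ with probability at most $\sqrt2\,e^{-\ell}<\delta$. ∎

For $u\in H$, define the scalar sequences $u^j=(\langle u_t,v_j\rangle)_{0\le t\le T}$. By (1) and (3),
$$\|Xu\|^2\ge\sum_j a_j\|u^j\|^2,\qquad \|Eu\|^2=n\sum_j\|Du^j\|^2. \tag{6}$$
Let $\phi_{tj}\in H$ equal $v_j$ at time $t$ and $0$ at all other times. These vectors form an orthonormal basis of $H$, and $\langle\phi_{tj},u\rangle=u^j_t$.

### Proof of (4)

Put $A=L+\lambda K$. Then $\hat z-z=b+\xi$, where $b=-\lambda A^{-1}Kz$ and $\xi=A^{-1}X^*\varepsilon$.

*Bias.* We have
$$a\|b\|^2+\lambda\|Eb\|^2\le\langle b,Ab\rangle=-\lambda\langle Eb,Ez\rangle\le\lambda\sqrt S\,\|Eb\|. \tag{7}$$
Using $\sqrt S\,\|Eb\|\le\|Eb\|^2+S/4$ gives $\|b\|^2\le\lambda S/(4a)$. Using instead $\|Eb\|\le2\sqrt n\,\|b\|$ gives $\|b\|^2\le4n\lambda^2S/a^2$.

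*Noise.* Fix $t,j$, and put $u=A^{-1}\phi_{tj}$ and $f=u^j$. The corresponding coordinate of the noise is $\langle\phi_{tj},\xi\rangle=\langle Xu,\varepsilon\rangle$. By (6),
$$f_t=\langle Au,u\rangle=\|Xu\|^2+\lambda\|Eu\|^2\ge a_j\|f\|^2+n\lambda\|Df\|^2 .$$
Hence $\|f\|^2\le f_t/a_j$ and, by the arithmetic–geometric mean inequality, $2\|f\|\|Df\|\le f_t/\sqrt{n\lambda a_j}$. Lemma 1 now gives
$$f_t^2\le c_jf_t,\qquad c_j=\frac1{Na_j}+\frac1{\sqrt{n\lambda a_j}}.$$
Therefore $\|Xu\|^2\le f_t\le c_j$. Lemma 2, applied to all pairs $(t,j)$, gives $\|\xi\|^2\le4\sigma^2\ell N\sum_jc_j$ with probability greater than $1-\delta$. Since $\|b+\xi\|^2\le2\|b\|^2+2\|\xi\|^2$, this proves (4).

### Proof of (5)

Now $\tilde z-z$ is the orthogonal sum of $-(I-P)z$ and $\xi=PL^{-1}X^*\varepsilon$.

*Bias.* By the definition of $P$, we have $\|(I-P)z\|^2\le\langle z,Kz\rangle/\tau_+\le S/\tau_+$.

*Noise.* Fix $t,j$, and put $u=L^{-1}P\phi_{tj}$ and $f=(Pu)^j$. Again $\langle\phi_{tj},\xi\rangle=\langle Xu,\varepsilon\rangle$.

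By (6), $K$ acts as $nD^*D$ on each sequence $u^j$ separately. So $f$ is the projection of $u^j$ onto the eigenspaces of $nD^*D$ with eigenvalue at most $\tau$. Thus $\|f\|\le\|u^j\|$ and $n\|Df\|^2\le\tau\|f\|^2$. Also,
$$f_t=\langle P\phi_{tj},u\rangle=\langle Lu,u\rangle=\|Xu\|^2\ge a_j\|f\|^2 .$$
Lemma 1 now gives
$$f_t^2\le c_j'f_t,\qquad c_j'=\frac1{a_j}\Big(\frac1N+2\sqrt{\frac\tau n}\Big).$$
Therefore $\|Xu\|^2=f_t\le c_j'$. Lemma 2 gives $\|\xi\|^2\le4\sigma^2\ell N\sum_jc_j'$ with probability greater than $1-\delta$. This proves (5). ∎

## 4. Recovering the original statements

Let all $G_t$ be connected and let $S>0$. Take every $a_j$ equal to $a=\lambda_{\min}(L)$. Substituting into Theorem 1 and using $N\le2T$ gives the following bounds, each with probability greater than $1-\delta$.

For $\lambda=\sigma^{4/5}(T/S)^{2/5}$,
$$\|\hat z-z\|^2\le\sigma^{8/5}T^{4/5}S^{1/5}\Big(\frac{8n}{a^2}+16\ell\sqrt{\frac{n-1}a}\Big)+\frac{8\sigma^2\ell(n-1)}a. \tag{8}$$

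For $\lambda=\sigma^{4/3}(T/S)^{2/3}$,
$$\|\hat z-z\|^2\le\sigma^{4/3}T^{2/3}S^{1/3}\Big(\frac1{2a}+16\ell\sqrt{\frac{n-1}a}\Big)+\frac{8\sigma^2\ell(n-1)}a. \tag{9}$$

For $\tau=\sigma^{-4/3}(S/T)^{2/3}$,
$$\|\tilde z-z\|^2\le\sigma^{4/3}T^{2/3}S^{1/3}\Big(1+\frac{16\ell\sqrt{n-1}}a\Big)+\frac{4\sigma^2\ell(n-1)}a. \tag{10}$$

There are finitely many connected graphs on $n$ vertices, so $a$ is bounded below by a positive function of $n$. Hence **(8) proves (A) and (10) proves (B)**, with the original estimators and tuning parameters.

We also recover the explicit versions, numbered Theorems 1–5 in Sections 4–5 of the arXiv version of [1]. In their range $\delta<e^{-1}$, we have $\ell\le2\log(1/\delta)$.

- **Theorem 2** follows from (8). Its noise terms carry the additional factor $\|L\|/a\ge1$.
- **Theorem 3** follows from (9) and $a^{-1}\le\max\{1,a^{-2}\}$. Its additional matrix assumption is not needed.
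- **Theorem 5** follows from (5) and (10). Its refined bias term is covered because $\tau_+$ is at least both $\tau$ and the smallest positive eigenvalue of $K$.
- **Theorems 1 and 4** concern a fixed graph with nonzero Laplacian eigenvalues $\alpha_1\ge\dots\ge\alpha_{n-1}$. Take $a_j=\alpha_j$ in (4) and (5), and use $\alpha_j^{-1}\le\alpha_1\alpha_j^{-2}$ and $\alpha_j^{-1/2}\le\alpha_1\alpha_{n-1}^{-3/2}$.

This comparison corrects two misprints in [1]. Neither affects (A) or (B).

First, Theorem 3 has a stray factor $\sigma^2$ inside its bracket. The factor does not appear when the stated $\lambda$ is substituted into the inequality from which that theorem is derived.

Second, the noise terms of Theorem 5 omit a factor $n-1$ that is present in its source, Lemma 9 of [1]. This factor is necessary. Take complete graphs, standard Gaussian noise, $z=0$ and $S=\tau=0$. Then $L=nI$ and $P$ has rank $n-1$, so $\|\tilde z\|^2$ has the law of $\chi^2_{n-1}/n$. This tends to $1$ as $n\to\infty$, whereas the printed bound is $O(\log(1/\delta)/n)$.

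## 5. Disconnected graphs and uniformity in time

The extension to disconnected graphs is posed as a problem in [1]. Tyagi [2] allows them when smoothness is measured along a star or a complete graph of layers. He notes that for the path, which is the temporal setting here, his analysis still needs every $G_t$ connected.

Our argument needs only that the graphs be connected jointly over time windows, a condition familiar from consensus theory [8].

**Theorem 2.** In place of (3), suppose $\{0,\dots,T\}$ is partitioned into intervals $J$ of at most $m$ points such that, for some $a>0$,
$$\frac1{|J|}\sum_{s\in J}x^\top L_sx\ge a\|x\|^2\qquad\text{for all }J\text{ and all }x\perp\mathbf 1 .$$
For $\lambda>0$, put
$$\alpha=\frac a{1+m(m-1)/\lambda},\qquad \kappa=\frac1{N\alpha}+\frac2{\sqrt{n\lambda\alpha}}.$$
Then $\hat z$ is well defined, and each of the following holds with probability greater than $1-\delta$:
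$$\|\hat z-z\|^2\le\frac{2\lambda S}\alpha+8\sigma^2(n-1)N\kappa\log\frac2\delta, \tag{11}$$
$$\max_t\|\hat z_t-z_t\|^2\le\kappa\Big(2\lambda S+8\sigma^2(n-1)\log\frac{2N}\delta\Big). \tag{12}$$

*Proof.* The seminorm $|x|_s=(x^\top L_sx)^{1/2}$ is at most $\sqrt n\,\|x\|$. For $u\in H$, put
$$e_J=n\sum_{r:\ r,\,r+1\in J}\|u_{r+1}-u_r\|^2.$$
For $s,t\in J$, the triangle inequality and Cauchy–Schwarz give
$$|u_t|_s^2\le\Big(|u_s|_s+\sqrt{(m-1)e_J}\Big)^2\le\Big(1+\frac{m(m-1)}\lambda\Big)\Big(|u_s|_s^2+\frac{\lambda e_J}m\Big).$$
Sum over $s\in J$, average over $t\in J$, and sum over $J$. This yields $\alpha\|u\|^2\le\langle u,Au\rangle$, so $A=L+\lambda K$ is invertible.

We also have $\lambda\|Eu\|^2\le\langle u,Au\rangle$. Apply Lemma 1 to each $u^j$, sum over $j$ and use Cauchy–Schwarz to get
$$\|u_t\|^2\le\frac{\|u\|^2}N+\frac{2\|u\|\,\|Eu\|}{\sqrt n}\le\kappa\langle u,Au\rangle. \tag{13}$$

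Write $\hat z-z=b+\xi$ as in the proof of (4). Then
$$\langle b,Ab\rangle\le\lambda\sqrt S\,\|Eb\|\le\sqrt{\lambda S\,\langle b,Ab\rangle},$$
so $\langle b,Ab\rangle\le\lambda S$. Hence $\|b\|^2\le\lambda S/\alpha$ and, by (13), $\|b_t\|^2\le\kappa\lambda S$.

For $u=A^{-1}\phi_{tj}$, the number $q=\langle u,Au\rangle=u^j_t$ satisfies $q^2\le\kappa q$ by (13). Thus $\|Xu\|^2\le q\le\kappa$. Applying Lemma 2 to all coordinates of $\xi$ proves (11). Applying it to the $n-1$ coordinates at each time, with $\delta/N$ in place of $\delta$, and taking a union bound proves (12). ∎

To interpret these bounds, fix $n,m,\sigma,\delta$ and suppose that the union of the graphs in each window is connected. Then $a$ can be chosen to depend only on $n$ and $m$.

- If $0<S\le T$, the choice $\lambda=(T/S)^{2/3}$ gives $\|\hat z-z\|^2=O(T^{2/3}S^{1/3}+1)$. This holds even with one comparison per time step, cycling through the edges of a spanning tree.
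- If $0<S\le\log N$, the choice $\lambda=(\log N)/S$ gives
$$\max_t\|\hat z_t-z_t\|^2=O\Big(\sqrt{S\log N}+\frac{\log N}N\Big).$$
So the global smoothness assumption yields consistency at all times simultaneously whenever $S_T\log T\to0$.
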